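\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathbf{B}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}

\title{Valuative stability beyond dreamy divisors}
\author{Claude}
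\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Legendre characterised K-stability with respect to integral test configurations through the $\beta$-invariant of dreamy divisors, and asked whether dreaminess is needed. We extend their theorem to all divisors, with test configurations replaced by filtrations whose graded ring is a domain. We then answer their question by showing that the resulting condition is strictly stronger. In every dimension at least two, there are smooth polarised varieties which are uniformly stable with respect to dreamy divisors, but carry a divisor with negative $\beta$-invariant. This happens even for an open set of polarisations of a Fano manifold.
\end{abstract}

\maketitle

\section{Introduction}

K-stability of a polarised variety is defined through degenerations, and these are difficult to list. For anticanonically polarised Fano varieties, Fujita and Li showed that one may work instead with one divisorial valuation at a time \cite{fujita,li}. Their criterion has a useful flexibility, going back to Li-Xu \cite{li-xu}: one obtains the same condition from all divisors as from the \emph{dreamy} ones, namely those which induce a finitely generated filtration of the coordinate ring.

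Dervan-Legendre took this approach to an arbitrary $n$-dimensional polarised variety $(X,L)$ \cite{DL}. With $\mu=-K_X.L^{n-1}/L^n$, they attach to a prime divisor $F$ over $X$ the number
$$\beta(F)=A_X(F)\Vol(L)+n\mu\int_0^\infty\Vol(L-xF)dx+\int_0^\infty\Vol'(L-xF)\cdot K_Xdx,$$
and call $(X,L)$ \emph{valuatively stable} when it is positive for all dreamy $F$. Their main theorem identifies this with K-stability with respect to test configurations with integral central fibre. The invariant makes sense for every $F$, and later work of Liu and Boucksom-Jonsson uses all divisors \cite{liu,BJ2}. We add the word \emph{strongly} when all divisors are used.

Our first result is the Dervan-Legendre theorem with no finite generation hypothesis on either side. We use Sz\'ekelyhidi's Donaldson-Futaki invariant of a filtration \cite{sze}, and call a filtration \emph{integral} when its associated graded ring is a domain.

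\begin{theorem}\label{thm:main}
A polarised variety is strongly valuatively stable if and only if it is K-stable with respect to integral filtrations. The same holds for semistability and for uniform stability.
\end{theorem}

The closest earlier result is Trusiani's theorem on special Fujita approximations \cite{trusiani}, which solved conjectures of Li and Boucksom-Jonsson \cite{li-fujita,BJ2}. It controls the \emph{normalisations} of the test configurations approximating a divisorial filtration. What we add is that the loss in normalising tends to zero, and that the non-trivial integral filtrations not coming from divisors have infinite invariant.

One would most like to know whether filtrations are really required here, or whether integral test configurations already control all divisors, as they do when $L=-K_X$. For semistability and uniform stability this is the question raised in \cite[Remark 2.15]{DL}. The larger part of this paper is devoted to showing that they do not.

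\begin{theorem}\label{thm:rational}
For every $n\geq2$ there are a smooth rational projective $n$-fold $X$, a prime divisor $F\subset X$ and a non-empty open subcone of the ample cone such that, for each polarisation $L$ in this subcone, $(X,L)$ is uniformly valuatively stable and $\beta(F)<0$.
\end{theorem}

Thus the strongest of the three dreamy conditions does not imply the weakest of the three strong ones. The range of dimensions is optimal, since $\beta\geq0$ on curves. One might still hope for a positive answer on Fano manifolds, where every divisor on $X$ itself is dreamy for every polarisation \cite[Example 2.7]{DL}. This also fails.

\begin{theorem}\label{thm:fano}
There are a Fano manifold $X$ of dimension $134$, a prime divisor $F$ over $X$ and a non-empty open subcone of the ample cone for which the conclusion of Theorem \ref{thm:rational} holds.
\end{theorem}

By \cite{DL} and Theorem \ref{thm:main}, these examples are uniformly K-stable with respect to integral test configurations, yet K-unstable. In particular the theorem of Li-Xu does not extend to all polarisations of Fano manifolds. We note that K-unstable surfaces which are stable with respect to test configurations with \emph{normal} central fibre appear in \cite{noncollapsed}. We have not tried to minimise the dimension in Theorem \ref{thm:fano}, and we do not know whether del Pezzo surfaces give examples.

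Non-dreamy divisors are well known to exist; see \cite[Example 2.7]{DL} for an example due to Fujita. The difficulty is to arrange that \emph{every} nearly destabilising divisor is non-dreamy. We give an obstruction to dreaminess, modelled on Zariski's example of points on a plane cubic \cite[Section 2.3.A]{laz}, which persists under perturbation of the valuation. We then choose $L$ so that all nearly destabilising valuations are close to a multiple of $\ord_F$.

\subsection*{Outline} Section \ref{sec:prelims} collects definitions and two formulae for $\beta$. Theorem \ref{thm:main} is proved in Section \ref{sec:filtrations}. Section \ref{sec:examples} gives the obstruction to dreaminess and proves Theorem \ref{thm:rational}, and Section \ref{sec:fano} proves Theorem \ref{thm:fano}. The last two sections do not use Section \ref{sec:filtrations}.

\subsection*{Notation} The ground field is $\C$, and $X$ is normal and projective with $K_X$ $\Q$-Cartier. Multiples of $\Q$-line bundles are taken sufficiently divisible. We write $\B$ and $\B_+$ for the stable and augmented base loci.

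\section{Preliminaries}\label{sec:prelims}

\subsection{Valuations and associated invariants}
Put $R_k=H^0(X,kL)$. A prime divisor $F$ over $X$ is \emph{dreamy} if $\bigoplus_{k,j\geq0}H^0(X,kL-jF)$ is finitely generated. For a real valuation $v$ and a subvariety $G\subset X$, set
$$\tau_G(v)=\sup\{v(s)/k \mid s\in R_k,\ s|_G\neq0\}.$$
We only consider valuations with $\tau(v):=\tau_X(v)$ finite. When $\dim G>0$, set
$$\rho_G(v,x)=\lim_{k}\frac{\dim\{s|_G \mid s\in R_k,\ v(s)\geq kx\}}{\dim H^0(G,kL)},\qquad S_G(v)=\int_0^\infty\rho_G(v,x)dx,$$
where the limit over sufficiently divisible $k$ exists by \cite{KK}. We write $S=S_X$. Directly from the definitions, $\tau_G$ and $S_G$ are $1$-Lipschitz for the distance
$$d(v,w)=\sup\{|v(s)-w(s)|/k \mid 0\neq s\in R_k\},$$
which is the metric $d_\infty$ of \cite{BJ1}.

We identify $F$ with $\ord_F$, and extend $\beta$ homogeneously to its positive multiples. The norm used in \cite{DL} is $j(F)=\Vol(L)(\tau(F)-S(F))$, and we recall that $S(F)\geq\tau(F)/(n+1)$ \cite[Proposition 2.11]{DL}.

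\begin{definition}
We call $(X,L)$ \emph{valuatively semistable}, \emph{valuatively stable} or \emph{uniformly valuatively stable} if all dreamy $F$ satisfy $\beta(F)\geq0$, $\beta(F)>0$ or $\beta(F)\geq\epsilon j(F)$ for a fixed $\epsilon>0$, respectively. The \emph{strong} versions ask the same of all $F$.
\end{definition}

\begin{lemma}\label{lem:beta}
Let $F$ be a prime divisor on a resolution $\pi:Y\to X$, and let $v$ be a positive multiple of $\ord_F$.
\begin{enumerate}[(i)]
\item $\beta(F)=\Vol(L)+n\mu\int_0^\infty\Vol(L-xF)dx+\int_0^\infty\Vol'(L-xF)\cdot K_Ydx$.
\item If $X$ is smooth and $K_X\equiv-\lambda L+\sum b_jG_j$ with the $G_j$ prime, then
$$\beta(v)=L^n\Big(A_X(v)+\sum b_jv(G_j)-\lambda S(v)\Big)+n\sum b_j(L^{n-1}.G_j)\big(S_{G_j}(v)-S(v)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I(G)=\int_0^{\tau(F)}\Vol'(L-xF)\cdot G\,dx$, so that $I(F)=\Vol(L)$. Adding an exceptional prime divisor $G\neq F$ to $L-xF$ creates no new sections, so $I(G)=0$ for such $G$. This gives (i).

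For (ii) we may take $v=\ord_F$. Homogeneity of the volume gives $I(L)=(n+1)L^nS(v)$. The derivative of the volume along a prime divisor is $n$ times the restricted volume \cite[Corollary C]{BFJ}. Decomposing $\pi^*G_j$ into prime divisors therefore gives
$$I(\pi^*G_j)=L^nv(G_j)+n(L^{n-1}.G_j)S_{G_j}(v);$$
this includes the case $F=G_j$, where $S_{G_j}(v)=0$. Now substitute these in $\beta(v)=L^nA_X(v)-n(K_X.L^{n-1})S(v)+I(K_X)$.
\end{proof}

\subsection{K-stability and filtrations}
A \emph{filtration} $\F$ consists of decreasing chains of subspaces $\F^\lambda R_k$, $\lambda\in\Z$, which are multiplicative and satisfy $\F^{-Ck}R_k=R_k$ and $\F^{Ck+1}R_k=0$ for some $C$. The \emph{weight} of $0\neq s\in R_k$ is $\chi(s)=\max\{\lambda\mid s\in\F^\lambda R_k\}$.

For $k\gg0$, the filtration of $R_k$ generates one of $\bigoplus_jR_{jk}$. This defines a test configuration $\X_k$, which need not be normal. For large multiples $m$ of $k$, write
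$$\dim R_m=a_0m^n+a_1m^{n-1}+\cdots,\qquad w_k(m)=b_0(k)m^{n+1}+b_1(k)m^n+\cdots,$$
where $w_k$ is the total weight of $\X_k$. Following \cite{sze}, with the normalisation of \cite{DL}, we set
$$\DF(\X_k)=\frac{b_0(k)a_1-b_1(k)a_0}{a_0},\qquad\DF(\F)=\liminf_{k\to\infty}\DF(\X_k).$$
The norm $J(\F)$ is the limit of $k^{-1}$ times the difference between the largest and the average weight on $R_k$.

\begin{definition}
We call $(X,L)$ \emph{K-semistable}, \emph{K-stable} or \emph{uniformly K-stable with respect to integral filtrations} if all integral $\F$ with $J(\F)>0$ satisfy $\DF(\F)\geq0$, $\DF(\F)>0$ or $\DF(\F)\geq\epsilon J(\F)$ for a fixed $\epsilon>0$, respectively.
\end{definition}

\section{Integral filtrations and valuative stability}\label{sec:filtrations}

A filtration is integral exactly when $\chi(ss')=\chi(s)+\chi(s')$. In that case $v(s/s')=\chi(s)-\chi(s')$ defines a $\Z$-valued valuation. The difference $\chi(s)-v(s)$ depends only on the degree of $s$, and does so linearly. Such a shift changes neither $\DF$ nor $J$, so we need only consider the filtrations $\F_v$ with $\chi=v$. Both invariants are homogeneous in $v$, and $\Vol(L)J(\F_{\ord_F})=j(F)$ by definition. Hence Theorem \ref{thm:main} follows from the next result.

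\begin{theorem}\label{thm:DF}
Let $\X_k$ be the test configurations attached to $\F_v$, for $v$ a non-trivial $\Z$-valued valuation.
\begin{enumerate}[(i)]
\item If $v=\ord_F$, then $2\,n!\DF(\X_k)\to\beta(F)$.
\item If $v$ is not divisorial, then $\DF(\X_k)\to+\infty$.
\end{enumerate}
\end{theorem}

\subsection{Algebras generated in one degree}
Let $D$ be a big divisor on a smooth projective variety $Z$ of dimension $d\geq2$, and put $V_k=H^0(Z,kD)$. A product of spaces of sections will mean the span of the products of their elements.

\begin{proposition}\label{prop:hilbert}
For $k\gg0$, write $d!\dim V_k^j=e_0(k)j^d+e_1(k)j^{d-1}+O(j^{d-2})$ as $j\to\infty$. Then
$$k^{-d}e_0(k)\to\Vol(D),\qquad k^{1-d}e_1(k)\to-\tfrac12\Vol'(D)\cdot K_Z.$$
\end{proposition}

For the normalisation of $\bigoplus_jV_k^j$ this is due to Trusiani \cite{trusiani}, whose proof also uses the ideal $\mathfrak c$ and the orthogonality appearing below. We bound the conductor at the same time as the discrepancies.

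\begin{proof}
Let $\mathfrak b_k$ be the base ideal of $V_k$ and $\J_k=\J(\|kD\|)$ the asymptotic multiplier ideal. The $\J_k$ decrease with $k$, and $\mathfrak b_k\subset\J_k$. For a sufficiently ample $A$, both $A$ and $A-K_Z$ are free and $\J_k(kD+A)$ is globally generated for all $k$ \cite[Sections 11.1, 11.2]{laz}. Put $r=d+1$. We claim that we may also assume
\begin{equation}\label{eq:mult}
H^0(rA)\cdot V_{rk}\subset H^0(kD+A)^r\quad\text{for all }k\geq1.
\end{equation}

Let $\tilde Z\to Z^r$ be the blow-up of the small diagonal, with exceptional divisor $\Delta$. Take $A$ so that $\sum_i\mathrm{pr}_i^*A-K_{\tilde Z}-\Delta$ is ample. For $l$ large and divisible, choose general $D_1,\dots,D_r\in|lkD|$ and put $\Gamma=\frac1l\sum\mathrm{pr}_i^*D_i$. The multiplier ideal of $\Gamma|_\Delta$ is the pullback of $\J_{rk}$. By the adjoint ideal sequence and Nadel vanishing \cite[Sections 9.4, 9.5]{laz}, every section of $\J_{rk}(rkD+rA)$, pulled back to $\Delta$, extends to a section of $\sum\mathrm{pr}_i^*(kD+A)$. This proves \eqref{eq:mult}.

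Choose $m$ such that the base ideal $\mathfrak c$ of $W=H^0(mD-A)$ vanishes only within $\B_+(D)$. Let $Z_k\to Z$ be a log resolution of $\mathfrak b_k$ dominating a fixed log resolution of $\mathfrak c$. Let $M_k$ be the free part of $|kD|$ on $Z_k$, and $C$ the divisor of $\mathfrak c$. Fujita approximation and \cite{BFJ} give
\begin{equation}\label{eq:fujita}
\frac{M_k^d}{k^d}\to\Vol(D),\qquad\frac{d\,M_k^{d-1}.K_Z}{k^{d-1}}\to\Vol'(D)\cdot K_Z,\qquad\frac{M_k^{d-1}.C}{k^{d-1}}\to0.
\end{equation}
The last limit holds because the components of $C$ lie in the augmented base locus of the pullback of $D$, and so have restricted volume zero.

Put $N_j=H^0(Z_k,K_{Z_k}+jM_k+A)\subset H^0(Z,K_Z+jkD+A)$. By Kawamata-Viehweg vanishing, $K_{Z_k}+jM_k+A$ has no higher cohomology for $j\geq0$. The Koszul complex of $d+1$ general sections of $M_k$ then shows, as in the proof of Skoda's theorem \cite[Section 9.6]{laz}, that $N_{j+1}=V_k\cdot N_j$ for $j\geq d$. For $k>(r+3)m$ define
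$$T=W^r\cdot H^0(rA)\cdot H^0((k-rm)D-K_Z-A).$$
By \eqref{eq:mult}, we have $T\cdot N_d\subset W^r\cdot H^0(rA)\cdot V_{r(k-m)}\subset V_k^r$. Thus $I=\bigoplus_{j\geq d}T\cdot N_j$ is an ideal of $\bar R=\bigoplus_jH^0(jM_k)$ contained in $\bigoplus_jV_k^j$.

The prime divisors of the normal variety $\Proj\bar R$ correspond to the prime divisors $\Gamma\subset Z_k$ with $M_k^{d-1}.\Gamma>0$. Along such a divisor $I$ vanishes to order
$$\theta_\Gamma=\ord_\Gamma(T)-\ord_\Gamma(\mathfrak b_k)-\ord_\Gamma(K_{Z_k/Z})\geq0.$$
The decomposition
$$(k-rm)D-K_Z-A=\big((k-(r+3)m)D+A\big)+(A-K_Z)+3(mD-A)$$
shows that the base ideal of $T$ contains $\mathfrak c^{r+3}\mathfrak b_k$. Hence
$$M_k^{d-1}.\Big(\sum\theta_\Gamma\Gamma\Big)+M_k^{d-1}.K_{Z_k/Z}\leq(r+3)M_k^{d-1}.C=o(k^{d-1}),$$
and both terms on the left are non-negative. Finally, asymptotic Riemann-Roch on $\Proj\bar R$, applied to $I_j\subset V_k^j\subset\bar R_j$, gives $e_0(k)=M_k^d$ and
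$$0\leq-\tfrac d2M_k^{d-1}.K_{Z_k}-e_1(k)\leq d\,M_k^{d-1}.\Big(\sum\theta_\Gamma\Gamma\Big).$$
We conclude by \eqref{eq:fujita}.
\end{proof}

\subsection{Passing from a divisor to a big line bundle}

\begin{proof}[Proof of Theorem \ref{thm:DF} (i)]
Let $F\subset Y$ with $Y$ smooth. Let $Z$ be the $\pr^1$-bundle over $Y$ attached to $\scO\oplus\scO(-F)$, with its two sections $Y_0,Y_\infty$ labelled so that
$$H^0(Z,G+aY_0+bY_\infty)=\bigoplus_{-a\leq\lambda\leq b}H^0(Y,G-\lambda F)$$
for divisors $G$ on $Y$. Then $K_Z=K_Y-Y_0-Y_\infty$, and for $a+b>0$
$$\Vol(G+aY_0+bY_\infty)=(n+1)\int_{-a}^b\Vol(G-xF)dx.$$
Take $D=L+cY_\infty$ with $c>\tau(F)$ an integer. Since the volume is locally Lipschitz we may differentiate under the integral, which gives
$$\Vol'(D)\cdot K_Z=(n+1)\Big(\int_0^\infty\Vol'(L-xF)\cdot K_Ydx-\Vol(L)\Big).$$
Now $V_k=\bigoplus_{\lambda\geq0}\F_v^\lambda R_k$, and $V_k^j$ is the corresponding sum for the filtration which $R_k$ generates on $R_{jk}$. Thus $\dim V_k^j=\dim R_{jk}+w_k(jk)$, and Proposition \ref{prop:hilbert} yields
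$$n!\,b_0(k)\to\int_0^\infty\Vol(L-xF)dx,\qquad-2\,n!\,b_1(k)\to\Vol(L)+\int_0^\infty\Vol'(L-xF)\cdot K_Ydx.$$
As $a_1/a_0=n\mu/2$, the claim follows from Lemma \ref{lem:beta} (i).
\end{proof}

\subsection{Non-divisorial valuations}

\begin{proof}[Proof of Theorem \ref{thm:DF} (ii)]
Let $Y\to X$ be a resolution and $\Y_0=Y\times\pr^1$. The $\C^*$-invariant extension $\sigma$ of $v$ with $\sigma(t)=1$ is $\Z$-valued and not divisorial \cite[Section 4]{BHJ}. Its centre on any smooth model thus has codimension at least two. Blow up the centre, resolve equivariantly, and repeat. This produces smooth models $\Y_i\to\Y_0$, isomorphic away from $t=0$, with $\sigma(K_{\Y_i/\Y_0})\geq i$.

Pull the polarisation of $\X_k$, scaled to have exponent one, back to a smooth model dominating $\Y_i$ and equal to it away from $t=0$. Call the result $\L_k$. Normalising does not increase $\DF$, so the intersection formula \cite[Section 3]{BHJ} gives
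$$2\,n!\DF(\X_k)\geq\frac{n\mu}{n+1}\L_k^{n+1}+\L_k^n.K_Y+\L_k^n.K_{\Y_i/\Y_0}.$$
Here we discarded an effective vertical divisor, using that $\L_k$ is relatively nef. The vertical divisor $\L_k-L$ lies between $0$ and $\tau(v)$ times the central fibre. Writing $K_Y$ as a difference of ample divisors, we see that the first two terms are bounded independently of $k$ and $i$.

The last term is $L^n$ times the integral, against the Monge-Amp\`ere measure of $\X_k$, of the continuous function on the Berkovich space $Y^{\mathrm{an}}$ defined by $K_{\Y_i/\Y_0}$. The filtrations of the $\X_k$ lie below $\F_v$ and their volumes converge to that of $\F_v$ \cite{sze}. By \cite[Theorem B and Section 7]{BJ1}, their measures therefore converge weakly to the Dirac mass at $v$. This holds on $Y^{\mathrm{an}}$ as well as on $X^{\mathrm{an}}$, since $v$ has a single preimage. So the last term tends to $L^n\sigma(K_{\Y_i/\Y_0})\geq iL^n$, and $i$ was arbitrary.
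\end{proof}

\section{Examples and properties}\label{sec:examples}

\subsection{An obstruction to dreaminess}
The hypothesis on $\tau$ in the next lemma survives small perturbations of $v$ in the metric $d$.

\begin{lemma}\label{lem:nondreamy}
Let $X$ be smooth and $v$ a divisorial valuation. Let $\Omega\subset X$ be an open set disjoint from the closure of the centre of $v$, and $N\subsetneq\Omega$ a closed irreducible curve such that $L|_N$ is not torsion in $\Pic(N)$. If
$$\tau_N(v)<\inf_{p\in\Omega\setminus N}\tau_p(v),$$
then $v$ is not dreamy.
\end{lemma}

\begin{proof}
Suppose $v=\ord_F$ is dreamy, with $F$ on a resolution $\pi:Y\to X$ which is an isomorphism over $\Omega$. If a section does not vanish identically on $N$, the same holds for some monomial of the same bidegree in the generators. So the supremum $x_0=\tau_N(v)$ is attained by a generator. Thus $P=\pi^*L-x_0F$ is a $\Q$-divisor, and the closure $\bar N\subset Y$ is not contained in $\B(P)$. On the other hand $\bar N\subset\B(P-\epsilon F)$ for all rational $\epsilon>0$, so $\bar N\subset\B_+(P)$.

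By hypothesis $\B(\pi^*L-xF)\cap\Omega\subset N$ for some rational $x>x_0$. Now $P$ is a convex combination of this divisor and $\pi^*L$, and $\B_+(\pi^*L)$ misses $\Omega$. Hence $\B_+(P)\cap\Omega=N$, and $\bar N$ is an irreducible component of $\B_+(P)$. The restricted volume of $P$ along such a component vanishes \cite[Theorem 5.7]{ELMNP}. Therefore the restriction of $H^0(kP)$ to $\bar N$ has dimension at most one, since two independent sections would force linear growth.

The set $\B(P)\cap\Omega$ is finite. It is thus empty, as stable base loci have no isolated points \cite[Proposition 1.1]{ELMNP}. So some section of $kP$ vanishes nowhere on $N$. It trivialises $kL|_N$, a contradiction.
\end{proof}

\subsection{Rational examples}
Fix $n\geq2$ and $e=3(n+1)^2$. Let $\bar E\subset\pr^n$ be a smooth hypersurface of degree $n+1$, and $Z$ its intersection with a general hypersurface of degree $n+1+e$. Let $X_1$ be the blow-up of $Z$, with exceptional divisor $D$ and hyperplane class $H$. The strict transform $E=(n+1)H-D$ of $\bar E$ is anticanonical. The divisor $\bar L=E+eH$ is free, big and trivial on $E$, and $\bar L-E/2=(\bar L+eH)/2$ is ample.

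Choose a smooth plane cubic $\bar N\not\subset\bar E$ disjoint from $Z$, and put $N=\bar N\setminus\bar E$. Choose $q_1,\dots,q_{10}\in N$ linearly independent in the infinite-dimensional vector space $\Pic(N)_\Q$, and a point $q_0\in D\setminus E$. Let $X$ be the blow-up of $X_1$ at $q_0,\dots,q_{10}$, with exceptional divisors $G_j$. We use the same letters for pullbacks of divisors and strict transforms of curves. Then $K_X=-E+(n-1)\sum_{j=0}^{10}G_j$. Consider the classes
\begin{equation}\label{eq:box}
L=\bar L-\epsilon E-\eta_0G_0-\eta(G_1+\dots+G_{10}),\qquad0<\epsilon,\eta_0,\eta<t_0,
\end{equation}
with $t_0$ small. The class with $\epsilon=1/2$ is ample. The class with $\epsilon=0$ exceeds it by $E/2$ and is trivial on $E$, so is nef. Hence all the classes \eqref{eq:box} are ample.

Write $a(v)=A_X(v)-v(E)\geq0$.

\begin{lemma}\label{lem:sharp}
There is a constant $C$ such that, for all ample $\Q$-divisors $L$ near $\bar L$ and all divisorial $v$,
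$$d(v,v(E)\ord_E)\leq Ca(v),\qquad\beta(v)\geq v(E)\beta(E)+\tfrac12L^na(v).$$
\end{lemma}

\begin{proof}
Fix a very ample $A$ with $A-E$ nef, and $C>\bar L.A^{n-1}$. For $0\neq s\in R_k$ write $\operatorname{div}(s)=\ord_E(s)E+k\Gamma$. The $A$-degrees of $\Gamma$ and $\Gamma|_E$ are less than $C$, hence so are their multiplicities at every point. By inversion of adjunction $(X,E+\Gamma/C)$ is log canonical. So $0\leq v(\Gamma)\leq Ca(v)$, which is the first inequality.

Now apply Lemma \ref{lem:beta} (ii), with $\lambda=0$, to $v$ and to $\ord_E$. The Lipschitz property gives
$$\beta(v)-v(E)\beta(E)\geq L^na(v)-2nCa(v)\,L^{n-1}.\Big(E+(n-1)\sum G_j\Big).$$
The last intersection number tends to zero as $L\to\bar L$.
\end{proof}

For $L$ as in \eqref{eq:box} and $y=e-(n+1)(x-1+\epsilon)$, we have
\begin{equation}\label{eq:top}
L-xE=\Big(yH-\eta\sum_{j\geq1}G_j\Big)+\big((x-1+\epsilon)D-\eta_0G_0\big).
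\end{equation}
When $y\leq4\eta$, the second bracket is effective and supported on $D$.

\begin{lemma}\label{lem:wall}
Some real class $L_*$ of the form \eqref{eq:box} has $\beta(E)=0$ and is a limit of classes with $\beta(E)<0$.
\end{lemma}

\begin{proof}
The number $\beta(E)$ is continuous on the ample cone \cite[Theorem A]{BJ2}, so it suffices to show that it takes both signs on the connected set \eqref{eq:box}. Taking $y=3\eta$ in \eqref{eq:top} gives $\tau(E)\geq3(n+1)$, so $S(E)\geq3$. A form vanishing to order $kx$ on $\bar E$ also does so on $Z$. The corresponding section of $kL$ then vanishes on $G_0$ once $x>1-\epsilon+\eta_0$, so $S_{G_0}(E)\leq2$. As $\tau(E)$ is bounded, Lemma \ref{lem:beta} (ii) reads
$$\tfrac1n\beta(E)=(n+1)(e\epsilon)^{n-1}S(E)+(n-1)\eta_0^{n-1}\big(S_{G_0}(E)-S(E)\big)+O(\eta^{n-1}).$$
This is positive when $\eta_0,\eta\ll\epsilon$, and negative when $\epsilon,\eta\ll\eta_0$.
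\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Put $\Omega=X\setminus(E\cup D)$. With the parameters of $L_*$, choose rationals $x_1<x_2$ whose values of $y$ satisfy $3\eta<y_2<y_1<10\eta/3$. Then $(L_*-x_1E).\bar N=3y_1-10\eta<0$.

On the blow-up of $\pr^n$ at $q_1,\dots,q_{10}$, the class $y_2H-\eta\sum G_j$ is the sum of an ample class and a positive multiple of $3H-\sum G_j$. The latter has base locus within $\bar N$, as $\bar N$ is cut out by cubics. The map from $X$ to this blow-up is an isomorphism off $D$, so \eqref{eq:top} gives $\B_+(L_*-x_2E)\cap\Omega\subset N$. Hence for all rational $L$ in a neighbourhood of $L_*$ in the ample cone,
$$\tau_N(E)\leq x_1,\qquad\tau_p(E)\geq x_2\quad\text{for }p\in\Omega\setminus N.$$
Moreover $H|_N$ is torsion, so $L|_N$ is not torsion by the choice of the $q_j$.

Let $v$ be dreamy for such an $L$. If $v(E)>0$, its centre lies in $E$, and Lemma \ref{lem:nondreamy} forces $2d(v,v(E)\ord_E)\geq(x_2-x_1)v(E)$. By Lemma \ref{lem:sharp} there is thus a constant $C'$, independent of $v$ and $L$, such that in all cases
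$$v(E)\leq C'a(v),\qquad\tau(v)\leq v(E)\tau(E)+Ca(v)\leq C'a(v).$$
Shrink the neighbourhood so that $C'|\beta(E)|\leq L^n/4$. Lemma \ref{lem:sharp} then gives
$$\beta(v)\geq\tfrac14L^na(v)\geq\frac{L^n\tau(v)}{4C'}\geq\frac{j(v)}{4C'}.$$
By Lemma \ref{lem:wall}, we have $\beta(E)<0$ on a non-empty open part of this neighbourhood. The cone over that part, with $F=E$, is as required.
\end{proof}

\section{Fano varieties}\label{sec:fano}

Our Fano example is a blow-up of projective space, polarised near the hyperplane class. A configuration of linear subspaces will single out one line as the only possible destabiliser. One further centre, whose codimension is too high to affect $\beta$ appreciably, will make all nearby valuations non-dreamy.

\subsection{The construction}
Let $r=66$ and $n=2r+2=134$. Let $V$ be the space of linear forms on $\pr^n$, with basis $x_1,x_2,z_0$ and $z_i,z_i'$ for $1\leq i\leq r$. Define
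\begin{gather*}
V_i=\langle z_i,z_i'\rangle\quad(1\leq i\leq r),\qquad V_{r+1}=\Big\langle z_0+\sum z_i,\ x_1\Big\rangle,\\
V_{r+2}=\Big\langle z_0+\sum z_i',\ x_2\Big\rangle,\qquad V_{r+3}=\Big\langle z_0,\ x_1+x_2+\sum(iz_i+i^2z_i')\Big\rangle,
\end{gather*}
with sums over $1\leq i\leq r$. Let $Z_j\subset\pr^n$ be the zero locus of $V_j$. Put $U_1=V_1\oplus\dots\oplus V_r$ and $U_0=U_1\oplus\langle z_0\rangle$, and let $W$ be the line cut out by $U_0$. Set $a_j=1-\frac1{2r}$ for $j\leq r$ and $a_j=\frac23$ for $j>r$, so that $2\sum a_j=n+1$.

\begin{lemma}\label{lem:git}
The subspaces $Z_1,\dots,Z_{r+3}$ meet transversally. For $U\subset V$, the number
$$p(U)=\dim U-\sum_ja_j\dim(U\cap V_j)$$
vanishes if $U$ is $0$, $U_0$ or $V$, and is positive otherwise.
\end{lemma}

\begin{proof}
The sum $V_{r+1}+V_{r+2}+V_{r+3}$ is direct, and meets $U_1$ in
$$T=T_0\oplus\Big\langle\sum(iz_i+i^2z_i')\Big\rangle,\qquad T_0=\Big\langle\sum z_i,\sum z_i'\Big\rangle.$$
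The sum of any two of these three spaces meets $U_1$ within $T_0$, and each one meets $U_1$ trivially. The projection $T\to V_i$ is onto, with kernel spanned by $(-i,-i^2,1)$. No three of these kernels are coplanar, and none lies in $T_0$. A linearly dependent collection of the $V_j$ thus contains either all of the first $r$ and two of the last three, or $r-1$ of the first $r$ and all of the last three. In both cases it spans $V$. This is transversality.

Let $U'=\bigoplus_{j\leq r}(U\cap V_j)$ and $U''=\bigoplus_{j>r}(U\cap V_j)$, of dimensions $k'$ and $k''$. Let $e$ be the dimension of $U'\cap U''\subset T$. Then
$$p(U)=\dim\frac{U}{U'+U''}+\frac{k'}{2r}+\frac{k''}3-e,$$
and $U'$ contains the projections of $U'\cap U''$ to $V_1,\dots,V_r$.

If $e=0$, then $p(U)>0$ unless $U=0$. If $e=1$, then $k'\geq r-1$ and $k''\geq2$, so $p(U)>0$. If $e=2$ and $k''\geq4$, then $k'\geq2r-2$, so $p(U)>0$. If $e=2$ and $k''\leq3$, the three summands of $U''$ are lines with a common image in $V/U_1$, necessarily $\langle z_0\rangle$. Then $U'=U_1$, $U'+U''=U_0$ and $p(U)=\dim U/U_0$. If $e=3$, then $k'=2r$, $k''=6$ and $U=V$.
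\end{proof}

The planes containing $W$ are parametrised by $\pr^{2r}$. Let $\Pi$ be the plane given by a general point $b\in\pr^{2r}$. Each $V_j\cap U_0$ is non-zero, so contains a form $\ell_j$ with $\ell_j(b)\neq0$. In particular $Z_j\cap\Pi\subset W$. Choose a smooth cubic $\bar N\subset\Pi$, put $N=\bar N\setminus W$, and choose distinct $q_1,\dots,q_{11}\in N$ whose sum is not torsion in $\Pic(N)$.

These points are cut out scheme-theoretically by quintics, because $\scO_{\bar N}(5)(-\sum q_i)$ is free. Let $Z_0\subset\pr^n$ be the intersection of $14$ general quintics through them. By Bertini's theorem, $Z_0$ is smooth of codimension $14$, is transverse to all intersections of the other $Z_j$, misses $W$, and meets $\Pi$ exactly in the reduced points $q_i$.

Let $X\subset\pr^n\times\pr^{13}\times(\pr^1)^{r+3}$ be the fibre product of the blow-ups of $Z_0,\dots,Z_{r+3}$, with exceptional divisors $E_j$ and hyperplane class $H$. It is smooth by transversality. It is Fano because $135=1+65+69$, so that
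$$-K_X=H+13(5H-E_0)+\sum_{j\geq1}(H-E_j)$$
is the restriction of an ample class. We take $F$ to be the divisor with $\ord_F=\ord_W$, and consider rational classes $L=H-\sum_{j\geq0}\eta_jE_j$ with
\begin{equation}\label{eq:weights}
\eta_0=t,\qquad|\eta_1-a_1t^3-t^5|<t^6,\qquad|\eta_j-a_jt^3|<t^6\quad(j\geq2).
\end{equation}
As $t$ ranges over small positive numbers, these conditions define an open subcone of the ample cone.

From now on $\tau$, $S$, $S_{Z_j}$, $\rho_{Z_j}$ and $d$ refer to $(\pr^n,H)$, while invariants of $(X,L)$ carry a superscript $L$. All constants are independent of $L$ and $v$. A section $s$ of $kL$ is a form $f$ of degree $k$ with multiplicity at least $k\eta_j$ along each $Z_j$, and
$$v(f)=v(s)+k\theta(v),\qquad\theta(v)=\sum_{j\geq0}\eta_jv(E_j).$$

\subsection{Dreamy valuations are far from the line}

\begin{proposition}\label{prop:far}
There is $c>0$ such that, for $t$ small, every $v$ which is dreamy for $(X,L)$ satisfies $d(v,\lambda\ord_W)\geq ct\,\tau(v)$ for all $\lambda\geq0$.
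\end{proposition}

\begin{proof}
Let $Y$ be the blow-up of $\pr^n$ along $W\sqcup Z_0$. Let $g:Y\to\pr^{2r}$ be the projection, $H'=g^*\scO(1)=H-F$, and $P=\frac{11}3H-E_0$. We first study $P$ on the fibres of $g$ near $b$.

The map $Z_0\to\pr^{2r}$ is finite, and unramified at the $q_i$. Near $b$ its image thus consists of eleven smooth analytic branches of codimension $12$. The derivatives of our quintics in the directions normal to $\Pi$ are general quartics on $\Pi$. The $q_i$ impose independent conditions on quartics, since $\scO_{\bar N}(4)(-\sum q_i)$ has positive degree. So the tangent spaces of the branches are eleven general subspaces of codimension $12$ in $\C^{132}$, and meet in zero. Therefore every plane $\Pi'\neq\Pi$ through $W$ near $\Pi$ meets $Z_0$ in reduced points which are a small deformation of a \emph{proper} subset of the $q_i$.

A fibre of $g$ near $b$ is the union of the blow-up of its plane at these points and some copies of $\pr^{13}$, on which $P$ is ample. On the blow-up of $\Pi$ at $l$ of the $q_i$, the corresponding class is $\frac23H+\bar N$. It has square $\frac{121}9-l>0$, degree $11-l$ on $\bar N$, and positive degree on all other curves. So $P$ is nef on $g^{-1}(b)$, and big on all of its subvarieties except $\bar N$. By openness of ampleness, $b$ is an isolated point of the closed set $\Sigma\subset\pr^{2r}$ over which $P$ is not relatively ample.

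For $m\gg0$, the locus $\B(P+(m-1)H')$ lies over $\Sigma$. Take a multiple of this divisor realising it, resolve the part of the base ideal lying over $\Sigma\setminus\{b\}$, subtract the resulting divisor and rescale. We obtain a $\Q$-divisor $P'$ on a smooth model which agrees with $Y$ over $\mathcal U=(\pr^{2r}\setminus\Sigma)\cup\{b\}$. Its stable base locus lies in $g^{-1}(b)$, so $P'$ is nef. On each subvariety other than $\bar N$ meeting $g^{-1}(\mathcal U)$, the divisor $P'$ is big on the general fibre of $g$, and hence $P'+H'$ is big. By Nakamaye's theorem \cite[Theorem 10.3.5]{laz}, $\B_+(P'+H')$ meets $g^{-1}(\mathcal U)$ only in $\bar N$. Subtracting a small multiple of $H$, we find a rational $y<11/3$ with
$$\B(yH-E_0+mH')\cap g^{-1}(\mathcal U)\subset\bar N.$$

Shrink $\mathcal U$ so that no $\ell_j$ vanishes on it. Then $\Omega=g^{-1}(\mathcal U)\setminus F$ is also an open subset of $X$, and $\bar N\cap\Omega=N$. Multiply sections of $kt(yH-E_0+mH')$ by $\prod_{j\geq1}\ell_j^{k\eta_j}$, and then by a power of $\ell_1$ to reach degree $k$; this is possible for small $t$. We obtain sections of $kL$ with $\ord_W(f)\geq(1-yt)k$ and no common zero on $\Omega\setminus N$. On the other hand, intersecting with $\bar N$ shows that a section not vanishing identically on $N$ has $3\ord_W(f)\leq(3-11t)k$. Writing $\delta=d(v,\lambda\ord_W)$, we deduce
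$$\tau_N^L(v)+\theta(v)\leq\lambda(1-\tfrac{11}3t)+\delta,\qquad\tau_p^L(v)+\theta(v)\geq\lambda(1-yt)-\delta$$
for $p\in\Omega\setminus N$.

Suppose $2\delta<(\frac{11}3-y)t\lambda$. Then $\delta<\lambda$, so $v$ is positive on $U_0$ and is centred over $W$. As $L|_N$ equals $-t\sum q_i$ up to torsion, Lemma \ref{lem:nondreamy} shows that $v$ is not dreamy. For dreamy $v$ we therefore have $2\delta\geq(\frac{11}3-y)t\lambda$, and we conclude using $\tau(v)\leq\lambda+\delta$.
\end{proof}

\subsection{Expanding the $\beta$-invariant}
Write $\bar\beta(v)=A_{\pr^n}(v)-(n+1)S(v)$. The next estimate is a valuative form of the expansions of Stoppa and Della Vedova for blow-ups \cite{stoppa,DV}. Its uniformity in $v$ is essential for us.

\begin{proposition}\label{prop:expansion}
For all divisorial $v$,
$$\frac{\beta^L(v)}{L^n}\geq\bar\beta(v)+n(n-1)\sum_{j\geq1}\eta_j\big(S_{Z_j}(v)-S(v)\big)-O(t^6)\tau(v).$$
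For $v=\ord_W$ the two sides differ by $O(t^6)$.
\end{proposition}

\begin{proof}
We have $K_X=-(n+1)L+\sum b_jE_j$ with $b_j=\operatorname{codim}Z_j-1-(n+1)\eta_j$. Put $\tilde S=S^L(v)+\theta(v)$ and $\tilde S_j=S^L_{E_j}(v)+\theta(v)$. These are the invariants computed with $v(f)$ in place of $v(s)$, so they lie in $[0,\tau(v)]$. Lemma \ref{lem:beta} (ii) becomes
$$\frac{\beta^L(v)}{L^n}=A_{\pr^n}(v)-(n+1)\tilde S+\frac n{L^n}\sum_{j\geq0}b_j(L^{n-1}.E_j)(\tilde S_j-\tilde S).$$
By transversality,
$$L^n=1-O(t^6),\qquad L^{n-1}.E_0=O(t^{13}),\qquad L^{n-1}.E_j=(n-1)\eta_j+O(t^6)\quad(j\geq1).$$
In particular $H^0(kL)$ has codimension $O(t^6)k^n$ in $H^0(kH)$ for large $k$, so $\tilde S=S(v)+O(t^6)\tau(v)$. It remains to show, for $j\geq1$, that
\begin{equation}\label{eq:restricted}
(L^{n-1}.E_j)\tilde S_j\geq(n-1)\eta_jS_{Z_j}(v)-O(t^6)\tau(v),
\end{equation}
with equality up to $O(t^6)$ for $\ord_W$. The left side is $\int_0^{\tau(v)}\nu(x)dx$, where $\nu(x)$ is the volume of the series cut out on $E_j$ by the sections with $v(f)\geq kx$.

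Put $h=t^6$ and $\gamma=1-h-\sum_{l\geq1}\eta_l=1-O(t^3)$. Let $\mathcal A$ be the space of forms of degree $(1-h)k$ with $v(f)\geq kx$ and multiplicity at least $k\eta_l$ along $Z_l$ for all $l\neq0,j$. Filter $\mathcal A$ by multiplicity along $Z_j$, and fix a linear form $\ell\notin V_j$. For $k(\eta_j-h)\leq a<k\eta_j$, the space $\mathcal A$ contains the products
$$\ell^{k\eta_j-a}\cdot\prod_{l\neq0,j}\ell_l^{k\eta_l}\cdot f_1\cdot f_2,\qquad f_1\in\operatorname{Sym}^aV_j,\quad\deg f_2=\gamma k,\quad v(f_2)\geq kx.$$
Its graded piece of order $a$ thus has dimension at least
$$(\eta_j-h)\gamma^{n-2}\rho_{Z_j}(v,x/\gamma)\frac{k^{n-1}}{(n-2)!}-o(k^{n-1}).$$
Requiring multiplicity $kt$ along $Z_0$ imposes $O(t^{14})k^n$ linear conditions. So one of these $hk$ graded pieces loses only $O(t^8)k^{n-1}$ dimensions. Multiplication by $\ell_j^{k\eta_j-a}\ell^{hk-k\eta_j+a}$ embeds what remains of it in the series on $E_j$. Hence
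$$\nu(x)\geq(n-1)\eta_j\rho_{Z_j}(v,x/\gamma)-O(t^6),$$
and integrating gives \eqref{eq:restricted}.

For $v=\ord_W$, use a basis of $V$ adapted to both $U_0$ and $V_j$. Consider a monomial with $\ord_W\geq kx$ and of degree $k\eta_j$ in the two variables spanning $V_j$. Its factor in the other variables has $\ord_W\geq k(x-\eta_j)$. Counting monomials gives $\nu(x)\leq(n-1)\eta_j\rho_{Z_j}(v,x-\eta_j)$, which yields the reverse inequality.
\end{proof}

\subsection{Conclusion of the proof}
Call a valuation on $\pr^n$ \emph{linear} if it is monomial in some system of homogeneous coordinates; the trivial valuation is allowed. We need the following consequence of work of Boucksom-Jonsson.

\begin{lemma}\label{lem:coercive}
There is $c>0$ such that $\bar\beta(v)\geq c\inf_{w\ \mathrm{linear}}d(v,w)$ for all divisorial $v$.
\end{lemma}

\begin{proof}
Since $\pr^n$ is K\"ahler-Einstein, it is uniformly $\widehat{\mathrm K}$-polystable \cite[Theorem A]{BJ3}. This means that the non-Archimedean Mabuchi functional of a finite energy potential is at least a fixed positive multiple of its $d_1$-distance to the real product test configurations. The potential of $v$ has Monge-Amp\`ere measure the Dirac mass at $v$, and Mabuchi functional $\bar\beta(v)$ \cite{BJ2}. Up to constants, the real product test configurations of $\pr^n$ are the potentials of linear valuations. Finally, on valuations the $d_1$-distance modulo constants is bi-Lipschitz equivalent to $d$ \cite[Theorem B and Corollary E]{BJ1}.
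\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Put $Q(v)=\sum_{j\geq1}a_j(S_{Z_j}(v)-S(v))$, a Lipschitz function of $v$. For $w$ linear and $x>0$, let $U^x=\{\ell\in V\mid w(\ell)\geq x\}$, which is a proper subspace. The numbers $S(w)$ and $S_{Z_j}(w)$ are the average weights of this filtration on $V$ and on $V/V_j$. Since $2\sum a_j=n+1$, we obtain
$$(n-1)Q(w)=\int_0^\infty p(U^x)dx.$$
Let $\lambda$ be the length of $\{x>0\mid U^x=U_0\}$. Then $d(w,\lambda\ord_W)$ is at most the length of $\{x>0\mid U^x\neq0,U_0\}$. As $p$ takes finitely many values, Lemma \ref{lem:git} gives $c_1>0$ with
\begin{equation}\label{eq:Q}
Q(w)\geq c_1d(w,\lambda\ord_W),\qquad Q(\ord_W)=0.
\end{equation}

We have $\bar\beta(\ord_W)=0$. By Proposition \ref{prop:expansion} and \eqref{eq:weights},
$$\frac{\beta^L(F)}{L^n}=n(n-1)\Big(\frac{n-3}{n-1}-\frac{n-1}{n+1}\Big)t^5+O(t^6)=-\frac{4n}{n+1}t^5+O(t^6),$$
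which is negative for small $t$.

Now let $v$ be dreamy for $(X,L)$. By Lemma \ref{lem:coercive} there is a linear $w$ with $\bar\beta(v)\geq c\,d(v,w)-t^5\tau(v)$; let $\lambda$ be as in \eqref{eq:Q}. For small $t$, Proposition \ref{prop:expansion} gives
\begin{align*}
\frac{\beta^L(v)}{L^n}&\geq c\,d(v,w)+n(n-1)t^3Q(v)-O(t^5)\tau(v)\\
&\geq(c-O(t^3))d(v,w)+c_1t^3d(w,\lambda\ord_W)-O(t^5)\tau(v)\\
&\geq c_1t^3d(v,\lambda\ord_W)-O(t^5)\tau(v).
\end{align*}
By Proposition \ref{prop:far}, the last line is at least $c_2t^4\tau(v)$ for some $c_2>0$ and all small $t$. Since $j^L(v)\leq L^n\tau^L(v)\leq L^n\tau(v)$, we obtain $\beta^L(v)\geq c_2t^4j^L(v)$. Thus $(X,L)$ is uniformly valuatively stable.
\end{proof}

\end{document}
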